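\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\spn}[1]{\langle #1\rangle}
\title[Highly connected matroids over any field]{A Structure Theorem for Highly Connected Matroids over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A \emph{frame matrix} is a matrix with at most two nonzero entries in each column. We prove that, over any field, a highly vertically connected represented matroid with a large graphic or bicircular clique minor, and with no large uniform or projective geometry minor, is represented by the sum of a frame matrix and a matrix of bounded rank. The bounds do not depend on the field. In particular, the structure conjectured by Geelen, Gerards and Whittle for highly connected matroids excluding a uniform minor holds for all real- and complex-representable matroids with a large clique minor.
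\end{abstract}
\maketitle

\section{Introduction}

A \emph{frame matrix} over a field $\bF$ has at most two nonzero entries in each column. With rows as vertices and columns as edges, it records a graph labelled over the group $\bF^*$, and it represents the frame matroid of the associated biased graph. A represented matroid is a \emph{rank-$t$ perturbation of a frame matroid} if it is given by a matrix $A+P$, where $A$ is a frame matrix and $P$ has rank at most $t$. Such a matroid has no uniform minor $U_{s,2s}$ and no projective geometry minor whose rank is large compared to $t$; see [\ref{gnspan}].

We prove a converse. A matroid is \emph{vertically $k$-connected} if, whenever $\lambda(X)<k-1$, either $X$ or its complement is spanning. The \emph{bicircular matroid} $B(K_n)$ is the frame matroid of $K_n$ with no balanced circuits.

\begin{theorem}\label{charzero}
For each $s\ge 3$ there are integers $k,n,t$ with the following property. If $M$ is a vertically $k$-connected matroid represented over a field of characteristic zero, and $M$ has an $M(K_n)$- or $B(K_n)$-minor but no $U_{s,2s}$-minor, then $M$ is a rank-$t$ perturbation of a frame matroid.
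\end{theorem}

In positive characteristic, projective geometries are the only further obstruction. Theorem~\ref{charzero} is a special case of the next result.

\begin{theorem}\label{main}
For each $s\ge 3$ there are integers $k,n,t$ such that, for every field $\bF$ and every vertically $k$-connected $\bF$-represented matroid $M$ with an $M(K_n)$- or $B(K_n)$-minor, either
\begin{itemize}
\item $M$ has a $U_{s,2s}$-minor or a rank-$s$ projective geometry minor, or
\item $M$ is a rank-$t$ perturbation of a frame matroid over $\bF$.
\end{itemize}
\end{theorem}

Nelson and Park [\ref{np}] showed that every large biased complete graph contains a large complete subgraph of one of three group-labelled types. One type has no balanced circuits, and the other two contain large balanced complete bipartite graphs. Our clique hypothesis therefore holds whenever $M$ has the frame matroid of \emph{some} large biased complete graph as a minor. Their theorem finds a group-labelled graph inside such a minor. Ours finds one that, up to bounded rank, describes all of $M$.

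Geelen, Gerards and Whittle [\ref{ggw}] announced a description of the highly connected members of minor-closed classes over a fixed finite field. They conjectured a similar description for any class that omits a uniform matroid [\ref{ggw}, Conjecture 9.1], and singled out representable matroids as a significant first case, even with $U_{2,n}$ and its dual excluded. Theorem~\ref{charzero} proves the conjecture in characteristic zero for matroids with a large clique minor. There is good reason for that hypothesis: Grace and van Zwam [\ref{gvz}] found ternary counterexamples to the announced description, and proposed versions that assume a large clique minor in its place. The closest proved result known to us is that of Geelen and Nelson [\ref{gnspan}], which needs no representation but requires the clique to be a spanning restriction. We use it below. We do not treat non-representable matroids or matroids without a large clique minor, and we give no explicit bounds.

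The proof has two halves. Section~\ref{small} shows that minors of bounded size are close to frame matroids, by an amount that does not depend on their size. Sections~\ref{closed} to~\ref{last} pass from these minors to $M$. Over an infinite field, pigeonhole arguments are not available for the second step, and we use the Zariski topology instead.

\section{Perturbations}

We follow Oxley [\ref{oxley}]. Until the last proof, all fields are algebraically closed. A \emph{matroid} is a finite family $E$ of vectors, which need not span the ambient space. We identify two families with the same row space $U\le\bF^E$. We write $\spn X$ for the span of $X$, and $N/W$ for the image of $N$ modulo a subspace $W$. The \emph{distance} between matroids with row spaces $U,U'$ is $\dim(U+U')-\dim(U\cap U')$. We freely use the following facts about matroids $N,F$ at distance at most $t$.
\begin{itemize}
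\item Ranks, connectivities and branch-widths differ by at most $t$.
\item Corresponding minors are within distance $t$, and each extension of $N$ is within distance $t$ of an extension of $F$.
\item If $F$ lies in a space $\cV$, then $N$ is obtained by adding to each element a vector from a new space $W$, and then factoring out some $Z\le\cV\oplus W$, where $\dim W+\dim Z\le t$.
\end{itemize}
A \emph{minimiser} for $\kappa(A,B)=\min\{\lambda(X): A\subseteq X\subseteq E-B\}$ is a set attaining the minimum. Minimisers are closed under union. If deleting or contracting $e\notin A\cup B$ lowers $\kappa(A,B)$, then
\begin{equation}\label{critical}
\text{$X$ and $X+e$ are both minimisers, for some $X\not\ni e$.}
\end{equation}

Let $V$ be a linearly independent set of \emph{vertices}. The \emph{weight} of a vector in $\spn V$ is the size of its support. A vector is \emph{sparse} if its weight is at most two, and a subspace is \emph{sparse} if it is spanned by sparse vectors. Eliminating one coordinate at a time shows that if $\Sigma$ is sparse and $S\subseteq V$, then $\Sigma\cap\spn S$ is sparse.

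If $V$ is independent modulo $W$, a \emph{$W$-labelled graph} on $V$ is a family of \emph{edges} $\alpha u+\beta v+w$, with distinct $u,v\in V$, nonzero $\alpha,\beta$, and \emph{label} $w\in W$. To \emph{shift} a vertex is to add a vector of $W$ to it; this changes the labels but not the edges. A graph is \emph{unlabelled} if all labels are zero, and a \emph{clique} is an unlabelled simple complete graph. In a clique, a rank-$j$ set has at most $2j^2$ elements. One side of any partition of the edges forms a connected spanning subgraph, so if $\lambda(X)\le j$, then $X$ or its complement has at most $2(j+1)^2$ elements.

For $n\ge6$, every representation of $M(K_n)$ or $B(K_n)$ is a clique. Indeed, the row vectors supported on the $n$ stars form the matrix of a clique. This matrix has rank $n$ unless it represents $M(K_n)$, and $B(K_n)$ is not an elementary lift of $M(K_n)$, as two disjoint triangles are independent in $B(K_n)$.

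A matroid is \emph{$c$-tame} if each minor $N$ can be covered by $(r(N)+2)^c$ sets of rank at most $c$. By the main theorem of [\ref{gnpg}], a matroid with no $U_{s,2s}$-minor and no rank-$s$ projective geometry minor is $c$-tame for some $c=c(s)$. Conversely, a $c$-tame matroid has no such minors for some $s=s(c)$. A matroid within distance $t$ of a $c$-tame one is $c'$-tame for some $c'=c'(c,t)$.

We need three scales of constant, none depending on the field or the matroid. The symbol $O(1)$ denotes a quantity bounded in terms of $c$ \emph{alone}. A quantity is \emph{bounded} if it is bounded in terms of $c$ and the other parameters of the statement, excluding the connectivity $k$ and the size of the clique. These last two are \emph{large}, meaning sufficiently large compared to the bounded quantities in the proof.

\begin{lemma}\label{span}
There is $f=O(1)$ with the following properties. Let $N$ be a $c$-tame matroid containing a clique on $V$, and let $P=\spn V$.
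\begin{enumerate}[(i)]
\item The elements of $N$ in $P$ are all sparse modulo some $W^*\le P$ of dimension at most $f$.
\item If $E_1\subseteq E_2\subseteq\dots\subseteq E(N)$, then there is $W^*\le P$ of dimension at most $f$ such that each $\spn{E_i}\cap P$ has a basis of vectors that are sparse modulo $W^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), restrict to $P$ and factor out one vertex. The other vertices are now parallel to elements forming a basis $B$, each pair of which lies in a triangle. By [\ref{gnspan}, Theorem 1.2], a tame matroid with such a basis can be changed, by $q=O(1)$ abstract elementary lifts and projections, into a matroid in which $B$ is a basis and each element $e$ is spanned by a set $\sigma(e)\subseteq B$ of size at most two. Thus $r(X\cup\sigma(X))\le|\sigma(X)|+q$ for all $X$. In other words, if we mark the entries $(v,e)$ with $v\in\sigma(e)$, then each unmarked submatrix has rank at most $q$.

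We find $W^*$ with $e\in W^*+\spn{\sigma(e)}$ for all $e$, by induction on the number of marks per column. Take a largest nonsingular unmarked submatrix, with rows $I$ and columns $X$. If $\sigma(e)\cap I=\varnothing$, then $e\in\spn{X\cup\sigma(X)\cup\sigma(e)}$. For each $v\in I$, apply induction to the columns marked at $v$, with row $v$ deleted. The sum of $\spn{X\cup\sigma(X)\cup I}$ and the resulting spaces gives (i).

For (ii), choose a set $C$ that meets each $E_i$ in a basis of $E_i$ modulo $P$. Contracting $C$ sends $E_i$ to a spanning set of $\spn{E_i}\cap P$. Now apply (i).
\end{proof}

In this setting, a vector of $P$ is \emph{light} if its weight is at most $\delta=2f+2$. Any $f+1$ of the basis vectors in (ii) have a nonzero light combination. So \emph{the light vectors of $\spn{E_i}\cap P$ span a subspace of codimension at most $f$.}

\begin{lemma}\label{clean}
Let $K$ be a $W$-labelled complete graph, with parallel edges allowed. Let $Z$ be a subspace such that $\dim W+\dim Z\le t$ and $K/Z$ is $c$-tame. After deleting boundedly many vertices and shifting the others, the vertices are independent modulo $W+Z$, and the labels lie in $W_0+(W\cap Z)$ for some $W_0\le W$ of dimension $O(1)$.
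\end{lemma}
\begin{proof}
Deleting at most $t$ vertices gives the independence, after which we may assume that $Z=0$. Let $b$ be a bounded number, specified below. Take $j$ minimal such that deleting at most $(t-j)b$ vertices and shifting puts all labels in a space $W_0$ of dimension at most $j$. After deleting any $b$ further vertices and shifting by vectors of $W_0$, the labels still span a space of dimension $j$. Factor out a vertex $h$; the result is $c'$-tame with $c'=O(1)$. Put $q=(j+2)^{c'}$, and suppose for a contradiction that $2^j>q(j+1)^{c'+1}$.

A \emph{round} uses $2j+1$ new vertices, as follows. Choose $p_0$, and shift it so that an edge $hp_0$ has label zero. Given $p_{i-1}$, where $i\le j$, shift each unused vertex $x$ so that an edge $p_{i-1}x$ has label zero. Then choose an edge $x_ip_i$ between unused vertices whose label $w_i$ is outside $\spn{w_1,\dots,w_{i-1}}$. Now let $I\subseteq[j]$. Contract $hp_0$, the path $p_{i-1}x_ip_i$ for each $i\in I$, and the edge $p_{i-1}p_i$ for each $i\notin I$. The edge $p_jh$ becomes $w_0+\sum_{i\in I}\gamma_iw_i$, where $w_0$ is its label and each $\gamma_i\ne0$. The vectors of a $(c'+1)$-dimensional subspace of $\bF^j$ have at most $(j+1)^{c'+1}$ distinct supports. So no $q$ subspaces of dimension at most $c'$ cover all $2^j$ outcomes.

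By tameness, $q$ such subspaces cover the vectors made in earlier rounds. Choose an outcome outside them. Some product of $q$ linear forms then vanishes on the earlier vectors but not on the new one. These products are linearly independent, so there can be at most $\binom{j+q}{q}$ rounds. Taking $b$ big enough to allow one more gives a contradiction. Hence $j=O(1)$.
\end{proof}

\section{Small minors}\label{small}

The point of the next lemma is that its conclusion does not depend on $a$. We try to move $N_0$ into the span of the clique, where Lemma~\ref{span} applies. Each obstacle leaves a vector in that span that is not sparse, and only $O(1)$ of these can accumulate.

\begin{lemma}\label{key}
Let $M$ be $c$-tame and vertically $k$-connected, with $k$ large. Suppose that a minor of $M$ is within distance $c$ of $N_0\oplus K$, where $|E(N_0)|\le a$ and $K$ is a large clique. Then $N_0$ is within distance $O(1)$ of a frame matroid.
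\end{lemma}
\begin{proof}
Let $A_0=E(N_0)$ and $B=E(K)$. Write the minor as $(M/C_0)|(A_0\cup B)$, where $C_0\cup A_0\cup B$ spans $M$. The matroid $H=M/(C_0\cup B)$ has rank at most $a$, and $H|A_0$ is within distance $c$ of $N_0$. Let $f=O(1)$ satisfy Lemma~\ref{span} for every quotient of a $c$-tame matroid by a space $W_0$ as in Lemma~\ref{clean}, and put $J=a+3f$.

Every cocircuit of $M$ has large rank. So we can greedily choose bounded sets $A_0\subseteq A_1\subseteq\dots\subseteq A_J=A$, where $A_j-A_{j-1}$ is independent in $M$ and is the union of $b_j$ disjoint bases of $H$. Here $b_j$ is sufficiently big in terms of $c$ and $|A_{j-1}|$.

\begin{claim}
By contracting elements of $C_0$ and deleting elements outside $C_0\cup A\cup B$, we can obtain a minor $N'$ with a set $B'\subseteq B$ such that $\kappa_{N'}(A,B')=r_M(A)$, and $B'$ is a clique modulo a space $W_0$ as in Lemma~\ref{clean}.
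\end{claim}
\begin{proof}[Subproof]
In $M$, every set containing $A$ and at most half of $B$ has connectivity at least $r_M(A)$. Remove elements in the stated way for as long as this stays true, and call the result $N'$. A set attaining the bound contains boundedly many elements of $B$. So these sets are closed under union, and there is a largest one, $X$. As in (\ref{critical}), every element outside $B$ lies in $X$. Since $\lambda(X)$ is bounded, $N'|(B-X)$ is within bounded distance of $K|(B-X)$. Lemma~\ref{clean} now gives $W_0$ and a set $B'$ containing more than half of $B$.
\end{proof}

We work in $N'/W_0$. Let $V$ be the vertex set of $B'$ and let $P=\spn V$. Call the elements of $C_0\cup B$ \emph{red}. We run a process whose state consists of
\begin{itemize}
\item a set $R$ of remaining elements, with red part $R^*$;
\item a set $C$ of contracted elements, independent modulo $P$;
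\item a set $A'$ with $A_0\subseteq A'\subseteq A$, and a subspace $W\le P$;
\item a subspace $Y$ of $L:=(\spn{C\cup R\cup A'}\cap P)+W$; and
\item a sparse subspace $\Sigma\le P$ and a set $V_1\subseteq V$.
\end{itemize}
Initially $R=E(N')-A-B'$, $C=\varnothing$, $A'=A$, $W=0$, $Y=L$, $\Sigma=P$ and $V_1=V$. The set $C\cup R\cup A'$ will only shrink. Whenever $L$ shrinks, we replace $Y$ by $Y\cap L$. For $A''\subseteq A$, let $\kappa(A'')$ be the connectivity between $A''$ and $V$ in the matroid $A''\cup R\cup V$ modulo $\spn C+W$.

The process has phases $j=J,J-1,\dots,1$, and maintains the following.
\begin{enumerate}[(a)]
\item Every light vector of $L$ lies in $\spn{V_1}$, and $Y\cap\spn{V_1}=\Sigma\cap L\cap\spn{V_1}$.
\item Modulo $\spn{C\cup R^*}+W+Y$, the family $A_0$ is within distance $O(1)$ of $N_0$.
\item Before phase $j$, each $A''\subseteq A_j$ has $\kappa(A'')\ge r_M(A'')-\dim W_0-\dim W$.
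\end{enumerate}
It suffices to check (c) for $A''=A_j$, because $\kappa(A_j)\le\kappa(A'')+r_M(A_j)-r_M(A'')$. So all three hold initially. By (a) and Lemma~\ref{span}, the space $L\cap\spn{V_1}$ has codimension at most $f+\dim W$ in $L$. Hence $Y$ and $\Sigma\cap L$ have a common subspace with at most this codimension in each.

Reading elements modulo $\spn C$, we define the \emph{move} at $e\in R$.
\begin{enumerate}[(M1)]
\item If $e\in P$, discard $e$. If $e$ is red, first add to both $Y$ and $\Sigma$ a sparse vector congruent to $e$ modulo $W$. If $e$ is red and there is no such vector, make no move and call $e$ a \emph{defect}.
\item If $e\notin P$ and $e$ is red, transfer $e$ to $C$.
\item If $e\notin P$ and $e$ is not red, let $L'$ be the value that $L$ would take without $e$. If $L'\cap\spn{V_1}$ and $L\cap\spn{V_1}$ have the same support, discard $e$.
\item If instead a vertex $v$ is in the second support but not the first, transfer $e$ to $C$, and replace $Y$ by $Y\cap L'$ and $\Sigma$ by $\Sigma\cap\spn{V-v}$.
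\end{enumerate}

Moves preserve (a). In (M1) the added vector is light and lies in $L$. In (M4) the space $L'$ is a hyperplane of $L$, so $L'\cap\spn{V_1}=L\cap\spn{V_1-v}$. Moves also leave the matroid in (b) unchanged. To see this, let $U=\spn{C\cup(R-e)\cup A'}+W$. If $e$ is not red, that matroid depends on $Y$ only through $Y\cap U=Y\cap L'$, and in (M4) we have $e\notin U$, so contracting $e$ has no effect on it. If $e$ is red, the move preserves $\spn{C\cup R^*}+W+Y$, and intersecting $Y$ with the new $L$ is harmless for the same reason as before.

On meeting a defect we end the current phase. Let $z_1,\dots,z_i\in P$ be the defects so far, and let $D_i$ be the union of the supports of the light vectors in their span. We put $W=\spn{z_1,\dots,z_i}+\spn{D_i}$, and then $V_1=V$ and $Y=\Sigma\cap L$. This restores (a), and changes the matroid in (b) by an amount bounded in terms of $f$ and $\dim W$. So the next claim justifies (b).

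\begin{claim}\label{defects}
There are at most $3f$ defects. In particular, $\dim W=O(1)$.
\end{claim}
\begin{proof}[Subproof]
Contracting $C$ puts all the defects in $P$ at once. By Lemma~\ref{span}, $z_i=e_i+w_i$ with $e_i$ sparse and $w_i\in W^*$. Call $i$ \emph{new} if $w_i\notin\spn{w_1,\dots,w_{i-1}}$. At most $f$ indices are new, and the corresponding $e_i$ are supported on a set $D^*$ of at most $2f$ vertices. If $i$ is not new, then subtracting a combination of earlier new defects from $z_i$ gives a light vector supported on $D^*$ and the support of $e_i$. As $z_i$ is a defect, this vector has at least three nonzero coordinates outside $D_{i-1}$. So $D_i-D_{i-1}$ meets $D^*$.
\end{proof}

Each phase that meets no defect will add an element to a set $I$, which is independent in $H$. We stop when $I$ spans $H$; by \ref{defects}, there are enough phases for this. At the start of phase $j$, put
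\[A'=A_{j-1}\cup(A_j-\operatorname{cl}_H(I)).\]
By (c), $\kappa(A')\ge b_j-O(1)$. Throughout the phase, let $X$ be the largest minimiser for $\kappa(A_{j-1})$. We make moves only at elements of $R-X$, and continue until $R\subseteq X$. By (\ref{critical}), such moves preserve $\kappa(A_{j-1})$. So (c) is maintained and $X$ only grows.

\begin{claim}\label{wires}
The phase can be run so that $\dim L>(\delta+1)(|A_{j-1}|+\dim W)$ throughout.
\end{claim}
\begin{proof}[Subproof]
Consider $A'\cup R\cup V$ modulo $\spn C+W$. In this matroid, let $\mu=\kappa(X\cup A',V)$ and $\ell=\lambda(A'\cup R)=\dim L-\dim W$. Thus $\mu\le\ell$, and initially $\mu\ge b_j-O(1)$. Let $X'$ be a minimiser for $\mu$ that is maximal subject to $X'\ne A'\cup R$, and move at some $e\in R-X'$. If there is no such $X'$, move at any $e\in R-X$.

Suppose that the move lowers $\mu$. By (\ref{critical}) and maximality, $X'+e=A'\cup R$ and $\mu=\ell=\lambda(X')$. Discarding an element of $P$ cannot lower $\mu$, so $e\notin P$. Now $\lambda(X')=\lambda(X'+e)$ gives $e\notin\spn{X'}$. Contracting such an element does not lower $\mu$, and neither does deleting a coloop. So the move is (M3), and it lowers both $\mu$ and $\ell$ by one. Enlarging $X$ does not lower $\mu$. Consequently, once $\mu$ has dropped, we have $\mu=\ell$ for the rest of the phase, and $L$ changes only through (M3).

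Let $q=f+\dim W+1$. Choose $b_j\gg\ell_1\gg\dots\gg\ell_{q+1}$, where $\ell_{q+1}$ exceeds both $2q$ and the bound in the claim. When $\dim L$ first equals $\ell_i$, shrink $V_1$ to the union of the supports of the light vectors of $L$. This preserves (a). At that time $|V_1|\le\delta\ell_i$, and the support of $L\cap\spn{V_1}$ has size at least $\ell_i/2$. By the definition of (M3), this support is still the same if $\dim L$ reaches $\ell_{i+1}$. Then $L$ contains a vector of weight between $\ell_i/(2\ell_{i+1})$ and $\delta\ell_i$.

Suppose that $\dim L$ reaches $\ell_{q+1}$. Apply Lemma~\ref{span}(ii) to the nested sets $C\cup R\cup A'$. The $i$th vector just found differs in at most $2\ell_{i+1}$ coordinates from a vector of $W+W^*$. We obtain $q$ vectors of $W+W^*$, each with weight greater than the total weight of the later ones. They are linearly independent, contrary to the choice of $q$.
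\end{proof}

Suppose that the phase ends with $R\subseteq X$. Then $L^-=(\spn{C\cup R\cup A_{j-1}}\cap P)+W$ has dimension at most $|A_{j-1}|+\dim W$. Let $S_j$ be the union of the supports of its light vectors. By \ref{wires}, $L\not\subseteq L^-+\spn{S_j}$, so there is an element
\begin{equation}\label{newx}
x\in A'-\spn{C\cup R\cup A_{j-1}\cup S_j}.
\end{equation}
Since $x\notin A_{j-1}$, we have $x\notin\operatorname{cl}_H(I)$. Add $x$ to $I$.

When the process stops, add to $C$ a maximal subset of $R^*$ that keeps it independent modulo $P$, and work modulo $\spn C$. The other elements of $R^*$ now lie in $P$. By (a), (b) and Lemma~\ref{span}(i), there is a sparse $\Sigma'\le P$ such that $A_0/\Sigma'$ is within distance $O(1)$ of $N_0$. Let $S$ be the union of the supports of the light vectors in $\spn{A_0}\cap P$. Replacing $\Sigma'$ by $\Sigma'\cap\spn S$ changes $A_0/\Sigma'$ by at most $f$, so we may assume that $\Sigma'\le\spn S$.

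The set $S$ lies in every $S_j$, and the elements of $I$ chosen after phase $j$ lie in $A_{j-1}$. By (\ref{newx}), the set $I$ is therefore independent modulo $\spn{A_0\cup S}$. The space $\spn{C\cup R^*}+P$ never shrank during the process, and $I$ spans $H$, so $A_0\subseteq\spn I+P$. Contracting a maximal subset of $I$ that is independent modulo $P$ thus puts $A_0$ inside $P$ without changing the matroid $A_0\cup S$. By Lemma~\ref{span}(i), and since $\Sigma'$ is sparse, $A_0/\Sigma'$ is within distance $2f$ of a frame matroid.
\end{proof}

\section{Closed classes}\label{closed}

A limit of frame matroids need not be a frame matroid, so we enlarge the class. An \emph{extended frame} lies in a space $\bigoplus_{v\in V}\cV_v$, where $0\ne v\in\cV_v$. It consists of an unlabelled graph on $V$ together with, for each $v$, a \emph{patch} $X_v\subseteq\cV_v$ that is graphic modulo $v$. A \emph{rooted} matroid has some distinguished elements called \emph{roots}. In a rooted frame matroid or extended frame, each root must be a multiple of a vertex.

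Recall that every representation of a graphic matroid is a rescaled incidence matrix. Factoring out a vertex $v$ therefore turns $X_v$ into a new part of the graph. It follows easily that rooted extended frames are closed under minors, direct sums, and adding a linear combination of two roots as a new element. Write $d(N)$ for the distance from a possibly rooted matroid $N$ to the nearest extended frame.

\begin{lemma}\label{findgraph}
Let $F$ be an extended frame within distance $t$ of a matroid with a sufficiently large clique minor. After factoring out at most one vertex, the graph of $F$ has a $K_h$-minor, for any prescribed $h\ge4$.
\end{lemma}
\begin{proof}
Otherwise neither the graph of $F$ nor any of the graphs $X_v/\spn v$ has a $K_h$-minor, and the same holds for every minor of $F$. Simple graphs with no $K_h$-minor have linearly many edges. So a rank-$r$ minor of $F$ is covered by a number of lines that is linear in $r+1$. In a minor within distance $t$ of a clique, each line has at most $2(t+2)^2$ elements, while the number of elements is quadratic in $r$. This is a contradiction.
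\end{proof}

A class of rooted matroids over algebraically closed fields is \emph{closed} if, among the matrices of full row rank with given dimensions and roots, its members are the common zeros of a set of integer polynomials that does not depend on the field.

\begin{lemma}\label{isclosed}
For each $t$, the class of rooted matroids with $d\le t$ is closed.
\end{lemma}
\begin{proof}
For matrices of given dimensions the condition is first-order, so it defines a constructible set over $\bZ$. It is enough to show that this set is stable under specialisation, that is, under reduction modulo the maximal ideal of a valuation ring $\cO$. Reduction of row spaces preserves dimensions and inclusions, so it does not increase distance. It remains to reduce an extended frame.

After shrinking the spaces $\cV_v$ and adding some vertices as coloops, we may assume that the elements span $\bigoplus\cV_v$. The reduction is represented by the images $\bar e$ of the elements in the reduction of their $\cO$-span $\Lambda$. Scale each vertex so that it lies in $\Lambda$ with $\bar v\ne0$, and group the vertices into classes $Q$ according to $\spn{\bar v}$. An edge $uv$ between different classes reduces into $\spn{\bar u,\bar v}$. Let $\cV_Q$ be spanned by the reductions of the vertices, patches and edges inside $Q$. These spaces span everything, and $\dim\cV_Q\le\sum_{v\in Q}\dim\cV_v$. So equality holds for each $Q$, and the sum of the $\cV_Q$ is direct.

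Fix $Q$. After scaling by units, there is a functional $\phi\colon\Lambda\to\cO$ that equals $1$ on $Q$. For each element $e$ inside $Q$, put $e'=e-\phi(e)v$, where $v$ is an end of $e$ or the vertex of its patch. The $e'$ form a graphic matroid of rank at most $\dim\cV_Q-1$. Their reductions represent these elements of $\cV_Q$ modulo $\bar v$, and have rank $\dim\cV_Q-1$. So the bases of the reduced matroid are the bases whose determinants have least valuation. For a rescaled incidence matrix, these are the minimum-weight bases for some weighting of the edges. They form a direct sum of minors, which is graphic.
\end{proof}

The next proof combines the linked branch-decompositions of [\ref{ggwbw}] with a Gr\"obner argument in the style of Sam and Snowden [\ref{ss}].

\begin{lemma}\label{noeth}
Let $\cC$ be a closed, minor-closed class of rooted matroids. For each $w$ there is $m$ such that every rooted matroid outside $\cC$ of branch-width at most $w$ has a minor outside $\cC$ with at most $m$ elements.
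\end{lemma}
\begin{proof}
Let $N$ have branch-width at most $w$. By [\ref{ggwbw}], it has an optimal branch-decomposition in which the connectivity between any two disjoint displayed sets is the least width on the path between them. Root the tree by subdividing an edge, and order the two children of each internal node. For a node $x$, let $E_x$ be the set of leaves below it, let $\Gamma_x=\spn{E_x}\cap\spn{E-E_x}$, and let $\lambda_x=\dim\Gamma_x$.

Say that $y$ is \emph{tied} to $x$ if $y$ is $x$ or a descendant of $x$, and $\lambda_y=\lambda_x$, and no node between them has a smaller value. In this case, Tutte's linking theorem gives a \emph{linking set} in $E_x-E_y$ whose contraction identifies $\Gamma_y$ with $\Gamma_x$. Fix a linking set between each node and the nearest proper ancestor to which it is tied, and take unions for more distant pairs. Working down the tree, choose bases of the $\Gamma_x$ in which all these identifications are the identity.

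A vector $\mu\in\bF^E$ is a dependency of $N$ exactly when there are $c_x\in\Gamma_x$ such that $c_x=\mu_ee$ at each leaf $x=e$, and $c_x=c_y+c_z$ at each node $x$ with children $y,z$. Write the condition at $x$ as a system of independent linear equations, with matrix $A_x$. This system determines $c_x$ from its other variables, and its equations stay independent when $c_x$ is set to zero. Call a matrix with these two open properties \emph{valid}.

A \emph{shape} is an ordered binary tree in which each node is labelled with the format of such a system, and each leaf is labelled according to whether it is a root of the matroid. A \emph{point} of a shape assigns a valid matrix to each node. Each point defines a space of dependencies whose dimension depends only on the shape. So it defines a rooted matroid, which varies regularly with the point.

An \emph{embedding} of shapes is a label-preserving map $\varphi$ that sends the left or right child of $x$ to a node tied to the corresponding child of $\varphi(x)$. Embeddings compose, and points restrict along them. Each restriction of the point $(A_x)$ defines a minor of $N$: contract the linking sets along the skipped paths, and delete the other leaves outside the image.

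Call a point \emph{good} if all of its restrictions define members of $\cC$. Let $I_\tau$ be the ideal of integer polynomials that vanish on the good points of shape $\tau$, over all fields. An embedding $\sigma\to\tau$ maps $I_\sigma$ into $I_\tau$. We claim that the images of finitely many polynomials generate all the $I_\tau$.

Order the variables by a depth-first search and the monomials lexicographically, so that embeddings preserve leading terms. Pairs consisting of a shape and a monomial are well-quasi-ordered by embedding and divisibility. This is Kruskal's theorem with a gap condition, and follows directly from the Lemma on Cubic Trees in [\ref{ggwbw}] and Dickson's lemma. If the claim fails, choose $g_1,g_2,\dots$ in the ideals, each with least leading monomial in its shape subject to not being generated by images of earlier ones. Pass to a subsequence whose leading monomials increase in the quasi-order. Some leading coefficient is an integer combination of earlier ones, so that leading term can be cancelled. This contradiction proves the claim.

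Let $m$ bound the sizes of the shapes of the generators. If all minors of $N$ with at most $m$ elements are in $\cC$, then the restrictions of $(A_x)$ to those shapes are good, so $(A_x)$ is a zero of $I_\tau$. As $\cC$ is closed, $N\in\cC$.
\end{proof}

\section{Labelled graphs}

A \emph{model} in a graph $G$ is a large family of disjoint trees, called \emph{branches}, that are pairwise joined by edges. For bounded $Y\subseteq V(G)$, one block of $G-Y$ meets every branch that avoids $Y$. This is the \emph{main block}. Write $\overline Y$ for the set of vertices of $G$ outside the component of $G-Y$ containing it. The function $\rho(S)=\min\{|Y|:S\subseteq\overline Y\}$, truncated at a large value, is the rank function of a matroid on $V(G)$; see [\ref{gmx}]. We call its independent sets \emph{linked}. A bounded set of vertices from distinct branches is linked. For bounded sets, none of these notions changes if we enlarge the branches or alter boundedly many of them.

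The next lemma is a variant of one in [\ref{gmxiii}].

\begin{lemma}\label{root}
Let $S$ be a bounded linked set. After discarding at most $|S|$ branches, there are disjoint paths from the vertices of $S$ to distinct branches, which meet the branches only in their last vertices.
\end{lemma}
\begin{proof}
Contract edges of branches for as long as $S$ remains a linked set of $|S|$ vertices. Each surviving edge of a branch has both ends in the $\rho$-closure of $S$. This closure meets at most $|S|$ branches, which we discard. The others are now single vertices, and Menger's theorem applies.
\end{proof}

\begin{lemma}\label{rooted}
Let $M$ be $c$-tame and vertically $k$-connected, with $k$ large. Let $N$ be within distance $c$ of a minor of $M$, and let $N$ contain a set $X$ and, disjoint from it, an unlabelled graph $G$ with a model. Let $S$ be a linked set of at most $a$ vertices, where we allow $S$ to be linearly dependent but require $V(G)-S$ to be independent modulo $\spn{X\cup S}$. Then every minor of $X\cup S$, rooted at $S$, with at most $a$ elements has $d=O(1)$.
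\end{lemma}
\begin{proof}
By deleting elements of $X$ and contracting a subset of $X$ skew to $S$, we may assume that $|X|\le2a$. It then suffices to bound $d(X\cup S)$. By Lemma~\ref{root}, we can reduce $G$ to a large clique whose vertices include $S$, without changing $X\cup S$. Let $h$ be another vertex of this clique. Apply Lemma~\ref{key} to $X$ together with the edges inside $S+h$, and then factor out $h$. The edges at $h$ become the roots, up to scaling. The resulting matroid is within some distance $q=O(1)$ of a frame matrix $\Phi$.

The matrix $\Phi$ maps the dependencies of our matroid into a space of dimension at most $q$. It maps the dependency between two roots and the edge joining them to a vector of weight at most six. After deleting at most $6q$ rows, all these vectors are zero. Now no two roots have disjoint supports of size two in $\Phi$, since the edge joining them has weight at most two. After deleting two more rows, every root has weight at most one.
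\end{proof}

In each of the next two proofs, a model assigns a \emph{size} $\|x\|$ to each vector of a space $\cX$ of bounded dimension. Size is subadditive and invariant under nonzero scalars, and altering $h$ branches changes it by at most $h$. For some function $h$, and all $b$ up to a sufficiently big bounded number, we will show that
\begin{equation}\label{improve}
\text{for each $x\ne0$, altering at most $h(b)$ branches gives $\|x\|\ge b$.}
\end{equation}
This yields one model in which \emph{all} nonzero vectors have size at least a prescribed $b$. Indeed, by induction we can give size at least $2b+2h(b)$ to all nonzero vectors of a hyperplane of $\cX$. If some $x\ne0$ now has size less than $b$, apply (\ref{improve}) to it. Then $b\le\|x\|\le b+h(b)$, and subadditivity handles the other vectors.

Our first application resembles a theorem of Geelen and Gerards [\ref{gg}] on graphs labelled over a finite abelian group.

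\begin{lemma}\label{labels}
Let $G$ be a $c$-tame $W$-labelled graph with a model, where $\dim W\le t$. There are a bounded set $Y$ and a space $W_0\le W$ of dimension $O(1)$ such that, after shifting, all labels in the main block of $G-Y$ lie in $W_0$.
\end{lemma}
\begin{proof}
Let $\omega$ be a functional on $W$. A function $\phi\colon V(G)\to\bF$ \emph{satisfies} the edge $\alpha u+\beta v+w$ if $\alpha\phi(u)+\beta\phi(v)+\omega(w)=0$. We say that $\omega$ is \emph{trivial} on a subgraph if some $\phi$ satisfies all its edges. Call $\omega$ \emph{local} if it is trivial on the main block of $G-Y$ for some $Y$ of size at most $p^*$, a sufficiently big bounded number. If the local functionals span a subspace of codimension $O(1)$, take a basis of local functionals. The union of their sets $Y$ and their common kernel $W_0$ then satisfy the lemma.

So let $\cX$ be a space with no nonzero local member; we must show that $\dim\cX=O(1)$. Consider the subgraph formed by the branches and the edges between distinct branches. Let $\|\omega\|$ be the least number of branches whose deletion makes $\omega$ trivial on this subgraph. By Lemma~\ref{clean}, applied after contracting the branches, the functionals in a subspace of codimension $O(1)$ have bounded size. It is therefore enough to prove (\ref{improve}).

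Given values on a set $A$ of vertices, an $A$-path is \emph{bad} if the values at its ends do not extend to satisfy its edges. Each edge acts as a permutation of the possible values. So Pap's theorem on non-returning paths [\ref{pap}] gives either $p$ disjoint bad $A$-paths, or fewer than $2p$ vertices meeting them all. We also need the following observation. Add a vertex $o$ adjacent to all of $A$. If there is no bad $A$-path, then the values extend to satisfy the original edges of any block containing $o$. This follows by ear decomposition, since each ear lies on a cycle through $o$.

\begin{claim}\label{twist}
Let $0\ne\omega\in\cX$, and suppose that $\phi$ satisfies the branches and all edges between them. If $8p\le p^*$, we can discard or enlarge at most $33p$ branches, redefining $\phi$ on the added vertices, so that $\phi$ satisfies the branches but fails on $p$ edges joining disjoint pairs of branches.
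\end{claim}
\begin{proof}[Subproof]
Let $H$ be the subgraph formed by the branches and the edges between them. Pair up the branches, ignoring one if necessary, and join each pair into a \emph{double tree} by an edge $aa'$. Let $A$ be the set of vertices $a$, with the values $\phi(a)$. Since $\omega$ is not local, Pap's theorem and the observation give $4p$ disjoint bad $A$-paths. Choose them with as few edges outside the double trees as possible.

These paths avoid every double tree whose vertex $a$ is not one of their ends. Otherwise, follow that tree from $a$ until it first meets a path. One of the two halves of that path, continued to $a$, is bad and improves the choice.

The $16p$ vertices $a,a'$ of the used double trees are linked in $H$. Apply Lemma~\ref{root} in $H$ to these vertices and the branches of the unused double trees. Contract each surviving branch to a vertex, and let $A'$ be the set of these vertices, with the values given by $\phi$. For each bad path, take its union with the two edges $aa'$ at its ends and the four corresponding paths to $A'$. This subgraph becomes $2$-connected on adding $o$, and it cannot be satisfied. So it contains a bad $A'$-path. Each vertex lies in at most two of these $4p$ subgraphs. Hence Pap's theorem gives $p$ disjoint bad $A'$-paths. Add the interior of each to the branch at one end, and extend $\phi$ along it.
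\end{proof}

Suppose that $\|\omega\|<b$. Discard fewer than $b$ branches and apply \ref{twist} with $p\gg b$. This gives $p$ disjoint cycles, each within two branches, on which $\phi$ fails at exactly one edge. The affine map obtained by going round such a cycle is not the identity, so the cycle has at most one satisfying assignment. If still $\|\omega\|<b$, repeat the step with a new function $\phi'$ and with $p=b$. After any further deletion of fewer than $b$ branches, one of the cycles survives, as does an edge on which $\phi'$ fails. A satisfying assignment would agree with $\phi'$ on the cycle, and hence everywhere, since the edges satisfied by $\phi'$ form a connected graph. This is impossible, so now $\|\omega\|\ge b$.
\end{proof}

A \emph{presentation} of a matroid $N$ consists of a space $W\oplus\cV_0\oplus\bigoplus_{v\in V}\cV_v$ with $0\ne v\in\cV_v$, a subspace $Z$, and a family of vectors whose image modulo $Z$ is $N$. The family is partitioned into a $W$-labelled graph $G$ on $V$ with a model, a set $X_0\subseteq\cV_0+W$, and arbitrary \emph{patches} $X_v\subseteq\cV_v+W$.

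The presentation is \emph{normal} if $G$ is $2$-connected, the family spans $Z$, and, modulo $W$, the set $X_0$ spans $\cV_0$ and each $X_v+v$ is a connected matroid spanning $\cV_v$. Any presentation can be made normal, as follows. Replace $G$ by its main block, putting whatever hangs from $v$ into $X_v$ and the other components into $X_0$. Move to $X_0$ the components of $X_v+v$ modulo $W$ that miss $v$. Finally, shrink the spaces and $Z$.

\begin{lemma}\label{proj}
Let a $c$-tame matroid have a normal presentation with $\dim W+\dim Z\le t$. There are a bounded linked set $Y$ and a subspace $Z_0$ of codimension $O(1)$ in $Z$ whose vectors have zero component in $\cV_v$ for all $v\notin\overline Y$.
\end{lemma}
\begin{proof}
The \emph{support} of $z\in Z$ is the set of $v$ for which its component $z_v\in\cV_v$ is nonzero. Let $Z_0$ be spanned by the vectors whose supports have $\rho\le p^*$, a sufficiently big bounded number. Let $Y$ be a smallest set for which $\overline Y$ contains these supports. Then $Y$ is bounded and linked. Let $\cX$ be a complement of $Z_0$ in $Z$.

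We use models whose branches cover $V$, together with a choice for each $v$ of a basis $C_v$ of $X_v$ modulo $W+\spn v$. Contract the branches, the sets $C_v$, and a basis of $X_0$ modulo $W$. Modulo $W$, this leaves one coordinate for each branch, and every element is sparse. Let $\|z\|$ be the number of nonzero coordinates of the image of $z$.

\begin{claim}
Statement (\ref{improve}) holds for $\cX$.
\end{claim}
\begin{proof}[Subproof]
Let $0\ne z\in\cX$, and let $S$ be a linked set of $5b$ vertices in its support. In a connected matroid, the cocircuit vectors through any one element span the row space. So for each $v\in S$ we can choose $C_v$ with $z_v\notin\spn{C_v}+W$. Discard the branches meeting $S$, and apply Lemma~\ref{root} to get a path $P_v$ from each $v\in S$ to a branch $B_v$. Partition the vertices of the discarded branches and of the $B_v$ into connected sets $T_v\supseteq P_v\cup B_v$.

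Fix $v\in S$. The graph $G$ is $2$-connected and $G-B_v$ is connected. So in $G/B_v$, Menger's theorem lets us augment $P_v$ to two paths from $v$ that share only $v$ and have their interiors in $T_v$, with one ending at $B_v$ and the other outside $T_v$. Extend $B_v$ and the parts of these paths within $T_v$ to a spanning tree of $T_v$, using as few edges at $v$ as possible. Deleting $v$ from this tree leaves a subtree $T^-\supseteq B_v$, a possibly empty subtree $T^+$ along the second path, and subtrees $D_1,D_2,\dots$ that span components of $G[T_v-v]$. Each $D_i$ has a neighbour outside $T_v$.

When the tree is contracted, each vertex contributes a scalar to the coordinate of $z$, and the contribution of $v$ is nonzero. So at least one of the trees $T^-$, $T_v-T^+$ and $T_v-T^+-D_i$ has nonzero total. That tree is obtained from $T_v$ by removing at most two subtrees, each with a neighbour outside $T_v$. Choose one such neighbour for each removed subtree.

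A digraph with out-degrees at most two is $5$-colourable. So there is a set $S'\subseteq S$ of size $b$ such that no neighbour chosen for a vertex of $S'$ lies in $T_u$ for any $u\in S'$. For each $v\in S'$, attach the removed subtrees to their chosen neighbours. The new model has $\|z\|\ge b$.
\end{proof}

Take a model in which all nonzero vectors of $\cX$ have size at least $b$, and contract as above. Lemma~\ref{clean} gives a space $W_0$, and a set $V'$ of all but boundedly many vertices, that carries a clique modulo $Z+W_0$. Let $P=\spn{V'}$. Before factoring out $Z+W_0$, choose a set $X$ of elements that spans all the elements modulo $P$. Its size can be bounded independently of $b$. There is a linear map $\pi\colon\cX\to P$ with $z-\pi(z)\in\spn X$, and $\pi(z)$ has weight at least $b-2|X|$ for $z\ne0$. Modulo $Z+W_0$, we have $\pi(\cX)\le\spn X\cap P$. By Lemma~\ref{span}, this last space has a subspace of codimension $O(1)$ whose vectors have weight at most $\delta|X|$. Taking $b>(\delta+2)|X|$ gives $\dim\cX=O(1)$.
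\end{proof}

\section{The main theorem}\label{last}

We cannot remove elements one at a time and keep high vertical connectivity. However, Geelen [\ref{geelen}] showed that a weaker property, defined through tangles, can be kept. We need a version that also keeps a given minor.

A \emph{tangle of order $\theta$} declares one side of each partition with $\lambda<\theta$ to be \emph{small}, so that singletons are small and no three small sets cover the ground set. Thus a union of two small sets is small if its connectivity is less than $\theta$. A tangle in a minor induces one in the whole matroid, and a matroid with no tangle of order $\theta$ has branch-width at most $\theta$; see [\ref{gmx},\ref{geelen}]. Put $\theta(j)=3(j+1)^2$.

\begin{lemma}\label{chain}
Let $M$ be vertically $(k+2)$-connected, with a clique minor $Q$ that is sufficiently large in terms of $k$. We can reduce $M$ to $Q$ one element at a time so that each minor $N$ along the way has this property: if $\lambda_N(X)<j\le k$, then $N|X$ or $N\setminus X$ has branch-width at most $\theta(j)$.
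\end{lemma}
\begin{proof}
For $1\le j\le k$, call $X$ \emph{$j$-heavy} if $\lambda(X)\le j$, and $X$ contains less than half of $E(Q)$, and $X$ is not small in some tangle of order $\theta(j)$. Such a set has at least $\theta(j)$ elements, of which at most $2(j+1)^2$ are in $Q$. It suffices to maintain that every $j$-heavy set has $\lambda=j$. In $M$, a $j$-heavy set would have rank at most $j$ and so would be small. Hence there are none.

Suppose that $N\ne Q$ has this property. If $N$ has no heavy set, remove any element outside $Q$ so as to keep $Q$. Otherwise, let $A$ be an inclusion-minimal heavy set, say $i$-heavy for a tangle $\cT$, and remove some $e\in A-E(Q)$ so as to keep $Q$. If the property now fails, then there is $B\not\ni e$ such that $B$ and $B+e$ are both $j$-heavy in $N$, for some $j$ and some tangle $\cT'$.

We have $\lambda(A\cup B)\ge\max(i,j)$, so $\lambda(A\cap B)\le\min(i,j)$ by submodularity. By the minimality of $A$, the set $A\cap B$ is small in both tangles. Since $B$ is not small in $\cT'$, it follows that $\lambda(B-A)\ge j$. Submodularity, applied to $A$ and the complement of $B+e$, now gives $\lambda(A-B-e)\le i$. By minimality, $A-B-e$ is small in $\cT$. So $A$ is small in $\cT$, a contradiction.
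\end{proof}

\begin{lemma}\label{boost}
There is $f^*=O(1)$ such that the following holds for each $t$. Let $M$ be $c$-tame, and let $N$ be a minor given by Lemma~\ref{chain}, where $k$ and $Q$ are large. If $d(N)\le t$, then $d(N)\le f^*$.
\end{lemma}
\begin{proof}
We make four perturbations, each of size $O(1)$. By Lemma~\ref{chain}, each resulting matroid has this property: a set of bounded connectivity, whose complement has a large clique minor, has bounded branch-width.

By Lemma~\ref{findgraph}, $N$ has a normal presentation with $\dim W+\dim Z\le t+1$. Apply Lemma~\ref{proj} and replace $Z$ by $Z_0$, obtaining a matroid $N_1$. Now \emph{absorb} $Y$: add its vertices to $W$, move the edges and patches inside $\overline Y$ to $X_0$, and put each edge from $Y$ to a vertex $v\notin\overline Y$ into $X_v$. Then $Z_0\le\cV_0+W$, and factoring it out gives a presentation of $N_1$ with $Z=0$.

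Next apply Lemma~\ref{labels}. Factor out $W_0$, absorb the new set $Y$, and pass to the main block. This gives a matroid $N_2$ with a presentation in which $Z=0$, the graph $G$ is unlabelled, and $\dim W$ is bounded.

For $S\subseteq V$, let $R(S)$ be the matroid $\bigcup_{v\in S}(X_v+v)$, rooted at $S$. Each patch has connectivity at most $\dim W+1$, and hence has bounded branch-width. Modulo $W$, the matroid $R(V)$ is the direct sum of the sets $X_v+v$, so it too has bounded branch-width. Let $f_1=O(1)$ be the bound in Lemma~\ref{rooted} for $N_2$, and let $\cC$ be the class with $d\le f_1$.

\begin{claim}
There is a bounded set $Y$ with $R(V-\overline Y)\in\cC$.
\end{claim}
\begin{proof}[Subproof]
Let $m$ be given by Lemmas~\ref{isclosed} and~\ref{noeth} for $\cC$ and the branch-width of $R(V)$. Put $m'=m+2\dim W$. A \emph{piece at $v$} is a minor of $X_v+v$ with at most $m'$ elements, in which the contracted set is independent modulo $W$. Write it as a matrix with columns in $\bF^j\oplus W$, choosing coordinates so that the columns span $\bF^j\oplus0$. There are boundedly many formats for such a rooted matrix.

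Fix a sufficiently big bounded degree $\Delta$. For each $\rho$-flat $D$ and each format, consider the space of polynomials of degree at most $\Delta$ that vanish on all pieces of that format at vertices outside $D$. These spaces have bounded dimension and grow with $D$. So there is a flat $D$ of bounded rank such that raising its rank by $m'$ changes none of them. We have $D=\overline Y$ for some bounded $Y$. Let $W'$ be spanned by the $W$-components of the columns of the pieces outside $D$.

Suppose that $R(V-D)\notin\cC$. Then it has a minor outside $\cC$ with at most $m$ elements, obtained by contracting an independent set. Contract only a maximal subset of this set that is independent modulo $W$. We get a union of at most $m+\dim W$ pieces, at distinct vertices, that is outside $\cC$. By the choice of $D$, we can add at most $\dim W$ pieces at further vertices so that the union spans $W'$. It is now a matrix of full row rank, with columns in $W'\oplus\bigoplus\bF^j$.

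Since $\cC$ is closed, some polynomial $g$ of degree at most $\Delta$ is nonzero on this matrix, and vanishes on all matrices of the same dimensions that have smaller rank or lie in $\cC$. By the choice of $D$, we can replace the pieces one at a time, keeping $g\ne0$, so that each new piece is at a vertex outside the $\rho$-closure of $D$ and the earlier new vertices. The new vertices form a linked set $S$, and $R(S)$ has a bounded minor outside $\cC$. This contradicts Lemma~\ref{rooted}.
\end{proof}

Let $E_1$ consist of the patches outside $\overline Y$ and the edges with an end outside $\overline Y$. We can add the vertices of $Y$ to $R(V-\overline Y)$ as roots that are coloops, and then add the edges as combinations of two roots. So $d(N_2|E_1)\le f_1$. Also $\lambda(E_1)\le\dim W+|Y|$. By Lemma~\ref{findgraph}, there is $N_3$ within distance $f_1+1$ of $N_2$ such that $N_3|E_1$ is an extended frame whose graph has a model. This gives a new presentation of $N_3$, with $W=0$ and $X_0=E-E_1$. Here $Z$ identifies the two copies of $\spn{E_1}\cap\spn{X_0}$, so it has bounded dimension.

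Make this presentation normal and apply Lemma~\ref{proj}, obtaining a bounded linked set $S$ and a space $Z_0$. Replacing $Z$ by $Z_0$ gives a matroid $N_4$. Let $X$ consist of $X_0$ and the edges and patches inside $\overline S$. Then $N_4$ is formed from two matroids rooted at $S$, by identifying corresponding roots. One is $(E-X)\cup S$, which is a rooted extended frame. The other is $X\cup S$ modulo $Z_0$. It has bounded branch-width, since $\lambda(X)\le|S|$.

The set $S$ is still linked in the graph of edges outside $X$, so Lemmas~\ref{rooted}, \ref{isclosed} and~\ref{noeth} show that the second matroid has $d=O(1)$. Identifying two roots amounts to adding and contracting their difference, which does not increase $d$. Hence $d(N_4)=O(1)$, and so $d(N)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $M$ is $c$-tame, where $c=c(s)$. We first work over the algebraic closure $\overline\bF$. Choose $k$ and $n$ so that Lemma~\ref{boost} applies with $t=f^*+1$, and let $Q$ be the given clique minor. We have $d(Q)=0$, and restoring one deleted or contracted element increases $d$ by at most one. By induction along the sequence in Lemma~\ref{chain}, we get $d(M)\le f^*$.

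Consider an extended frame within distance $f^*$ of $M$. Each patch $X_v\not\subseteq\spn v$ supports a nonzero vector of its row space. So a union of $f^*+1$ such patches contains a cocircuit of $M$, and it has connectivity at most $2f^*+1$ in $M$. By vertical connectivity, there are at most $2f^*+1$ such patches. Factoring out their vertices shows that $M$ is within distance $q=3f^*+1$ of a frame matroid over $\overline\bF$.

It remains to descend to $\bF$. Let $U\le\bF^E$ be the row space of $M$. Take a frame matrix for this matroid with independent rows $a_v$, and let $D_v$ be the support of $a_v$. The rows span at most $q$ dimensions modulo $U\otimes\overline\bF$. So there are disjoint sets $X_1,X_2,X_3$ of at most $q$ rows each, with union $X$, each of which spans all rows outside $X$ modulo $U\otimes\overline\bF$. Put $D_i=\bigcup_{v\in X_i}D_v$ and $D=D_1\cup D_2\cup D_3$, and let
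\[U^+=\bigcap_{i=1}^3\big(U+\bF^{D_i}\big).\]
Then $a_v\in U^+\otimes\overline\bF$ for all $v\notin X$. By Rado's theorem, the spaces $U^+\cap\bF^{D_v}$ for $v\notin X$ have an independent transversal over $\bF$, since they have one over $\overline\bF$. This transversal is a frame matrix over $\bF$ whose row space lies in $U^+$ and has dimension at least $\dim U-4q$.

Since $D_1\cap D_2\cap D_3=\varnothing$, we have $\dim(U^+/U)\le2\dim(U\cap\bF^D)$. Also $\dim(U\cap\bF^D)\le q+|X|+\gamma$, where $\gamma$ is the number of components left on deleting $X$ from the graph of the rows $a_v$. The elements meeting any $q+1$ of these components contain a cocircuit of $M$, and have connectivity at most $4q$. So $\gamma\le2q+1$ by vertical connectivity. Thus $M$ is within distance $O(1)$ of a frame matroid over $\bF$. After adding zero rows, its frame matrix can be changed into a matrix for $M$ by adding a matrix of rank $O(1)$.
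\end{proof}

\section{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}
\item\label{geelen} J. Geelen, Taking minors without splitting tangles, arXiv:2512.10022.
\item\label{gg} J. Geelen and B. Gerards, Excluding a group-labelled graph, J. Combin. Theory Ser. B 99 (2009), 247--253.
\item\label{ggwbw} J. Geelen, B. Gerards and G. Whittle, Branch-width and well-quasi-ordering in matroids and graphs, J. Combin. Theory Ser. B 84 (2002), 270--290.
\item\label{ggw} J. Geelen, B. Gerards and G. Whittle, The highly connected matroids in minor-closed classes, Ann. Comb. 19 (2015), 107--123.
\item\label{gnpg} J. Geelen and P. Nelson, Projective geometries in exponentially dense matroids. I, J. Combin. Theory Ser. B 113 (2015); arXiv:1209.1496.
\item\label{gnspan} J. Geelen and P. Nelson, The structure of matroids with a spanning clique or projective geometry, J. Combin. Theory Ser. B 127 (2017); arXiv:1602.05132.
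\item\label{gvz} K. Grace and S. H. M. van Zwam, On perturbations of highly connected dyadic matroids, Ann. Comb. 22 (2018), 513--542.
\item\label{np} P. Nelson and S. Park, A Ramsey theorem for biased graphs, arXiv preprint (2018).
\item\label{oxley} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.
\item\label{pap} G. Pap, Packing non-returning $A$-paths, Combinatorica 27 (2007), 247--251.
\item\label{gmx} N. Robertson and P. D. Seymour, Graph minors. X. Obstructions to tree-decomposition, J. Combin. Theory Ser. B 52 (1991), 153--190.
\item\label{gmxiii} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995), 65--110.
\item\label{ss} S. V. Sam and A. Snowden, Gr\"obner methods for representations of combinatorial categories, J. Amer. Math. Soc. 30 (2017), 159--203.
\end{list}
\end{document}
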